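\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CLAIM}{Claim}
\newtheorem{QUE}{Question}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{A proof of Song's conjecture on $1$-factors with prescribed lengths in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every strongly $t$-connected tournament with at least $10^{15}t$ vertices can be partitioned into $t$ cycles of any prescribed lengths. This proves a conjecture of Song from 1993. The connectivity cannot be lowered, and the bound on the number of vertices has the optimal order. The best previous result, due to Kang and Kim, required connectivity $10^{50}t$.

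Our theorem holds for all semicomplete digraphs. We also show that if each cycle has to contain a prescribed vertex, then connectivity at least $\lfloor 3t/2\rfloor$ is necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Disjoint cycles in tournaments with prescribed lengths}
A \emph{$1$-factor} of a digraph is a collection of vertex-disjoint cycles, each of length at least three, which together cover all vertices.

By a theorem of Camion~\cite{Camion}, strong connectivity is exactly what a tournament needs in order to have a $1$-factor with one cycle. Bollob\'as asked how much connectivity forces a $1$-factor with $t$ cycles in all large tournaments. Reid~\cite{Reid} settled the case $t=2$, and Chen, Gould and Li~\cite{CGL} showed that strong $t$-connectivity suffices whenever there are at least $8t$ vertices. This is sharp, as there are arbitrarily large strongly $(t-1)$-connected tournaments in which some $t-1$ vertices meet all cycles.

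In 1993, Song~\cite{Song} considered the problem in which the lengths are given in advance. Write $f(t)$ for the smallest $k$ such that all but finitely many strongly $k$-connected tournaments $T$ have the following property: whenever $\ell_1,\dots,\ell_t\ge 3$ sum to $|V(T)|$, there is a $1$-factor of $T$ with cycle lengths $\ell_1,\dots,\ell_t$. Song proved that $f(2)=2$ and conjectured that prescribing the lengths never requires extra connectivity. In view of~\cite{CGL}, the conjecture says that $f(t)=t$ for all $t$.

The finiteness of $f(t)$ was first established by K\"uhn, Osthus and Townsend~\cite{KOT}, who showed that $f(t)=O(t^4\log t)$. They and Pokrovskiy~\cite{Pok} asked for a linear bound. Kang and Kim~\cite{KK} provided one by proving $f(t)\le 10^{50}t$, and pointed to Song's conjecture as the remaining problem. To our knowledge, theirs has been the best bound for general $t$. The later theorem of Gir\~ao and Letzter~\cite{GL}, which splits a strongly $ckt$-connected tournament into $t$ strongly $k$-connected parts, does not prescribe the sizes of the parts.

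We prove the conjecture, with a linear bound on the order of the exceptional tournaments. A digraph is \emph{semicomplete} if any two vertices are joined by at least one edge.

\begin{THM}\label{thm:main}
Let $n,t,\ell_1,\dots,\ell_t\in\mathbb N$ with $\ell_1,\dots,\ell_t\ge3$, $\sum_{i\in[t]}\ell_i=n$ and $n\ge 10^{15}t$. Then every strongly $t$-connected $n$-vertex semicomplete digraph contains vertex-disjoint cycles $C_1,\dots,C_t$ with $|V(C_i)|=\ell_i$ for each $i\in[t]$.
\end{THM}

\begin{COR}\label{cor:song}
For every $t\in\mathbb N$, we have $f(t)=t$.
\end{COR}

Since $t$ cycles need $3t$ vertices, the bound on $n$ is optimal up to the constant, which we have not tried to minimize. It cannot simply be dropped, because there is an exception with $t=2$ and $n=7$ (see~\cite{Reid,Song}). As a strongly $k$-connected tournament has more than $k$ vertices, Theorem~\ref{thm:main} also shows that connectivity $10^{15}t$ suffices for tournaments of every order.

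\subsection{Disjoint cycles in tournaments with prescribed vertices}
The theorem of Kang and Kim~\cite{KK} has a further feature: given distinct vertices $v_1,\dots,v_t$, one may require that $v_i\in V(C_i)$. This feature cannot be added to Theorem~\ref{thm:main}, even if the lengths are left free.

\begin{PROP}\label{prop:example}
For all $t\ge2$ and $n\ge 5t+1$, there is a strongly $(\lfloor 3t/2\rfloor-1)$-connected $n$-vertex tournament with distinct vertices $v_1,\dots,v_t$ which has no vertex-disjoint cycles $C_1,\dots,C_t$ with $v_i\in V(C_i)$ for each $i\in[t]$.
\end{PROP}

We do not improve the upper bound of~\cite{KK} for the problem with prescribed vertices. For two cycles of unspecified lengths, Bang-Jensen, Guo and Yeo~\cite{BGY} showed that connectivity $3$ suffices in tournaments with at least $8$ vertices, which matches Proposition~\ref{prop:example}.

\begin{QUE}
Does every sufficiently large strongly $\lfloor 3t/2\rfloor$-connected tournament have a $1$-factor with $t$ cycles of any prescribed lengths, each containing its own prescribed vertex?
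\end{QUE}

The proofs in~\cite{KK,KOT} are based on the linkage structures of K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP}, which use up many units of connectivity for each cycle. We use structures of this kind only when the digraph has no small cut with two large sides (Lemma~\ref{lem:nocut}). If there is such a cut, we instead grow trees on both of its sides (Lemma~\ref{lem:cut}). Here we use the exchange argument behind the Gy\H ori--Lov\'asz theorem~\cite{Gyori,Lovasz}, which spends exactly one unit of connectivity for each cycle.

\section{Preliminaries and tools}

\subsection{Basic terminology}
We write $[n]:=\{1,\dots,n\}$ and $\log:=\log_2$. All paths and cycles are directed. A vertex $u$ \emph{dominates} $v$ if $uv$ is an edge, and it dominates a set if it dominates each of its elements. A digraph is \emph{strongly $t$-connected} if it has more than $t$ vertices and stays strongly connected after the deletion of any set of at most $t-1$ vertices.

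Let $D$ be a digraph. A set $Z\subseteq V(D)$ is \emph{strong} if $D[Z]$ is strongly connected. It \emph{absorbs} a vertex $v\notin Z$ if $v$ has both an in-neighbor and an out-neighbor in $Z$. A strong set stays strong when we add any set of vertices which it absorbs. We say that $Z$ is \emph{rooted at} $s\in Z$ if every vertex of $Z$ can be reached from $s$ in $D[Z]$. We write $\partial^-Z$ for the set of vertices outside $Z$ with an out-neighbor in $Z$.

A \emph{cut} of $D$ is a partition $(X,S,Y)$ of $V(D)$ such that $X,Y\ne\emptyset$ and there is no edge from $Y$ to $X$. Its \emph{sides} are $X$ and $Y$, its \emph{separator} is $S$, and its \emph{order} is $|S|$. If $D$ is semicomplete, then every vertex of $X$ dominates $Y$. If $\emptyset\ne C\subseteq X$, then $\partial^-C$ is the separator of a cut which has $C$ as one side and contains $Y$ in the other. In particular, $|\partial^-C|\ge t$ if $D$ is strongly $t$-connected.

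Given a cut $(X,S,Y)$, an \emph{$X$-forest} is a family $(X_s)_{s\in S}$ of disjoint, possibly empty, subsets of $X$ such that each $X_s\cup\{s\}$ is rooted at $s$. It \emph{covers} the vertices of $\bigcup_sX_s$. A \emph{$Y$-forest} $(Y_s)_{s\in S}$ is defined in the same way with all edges reversed. Thus every vertex of $Y_s$ can reach $s$ in $D[Y_s\cup\{s\}]$.

\subsection{Some lemmas}
Apart from the matching theorems of K\H onig and Hall, the only result we use without proof is the following (see~\cite[Chapter 1]{BG} for semicomplete digraphs).

\begin{THM}[Camion~\cite{Camion}, Moon~\cite{Moon}]\label{thm:moon}
A strongly connected semicomplete digraph with $n\ge3$ vertices contains a cycle of length $\ell$ for every $3\le\ell\le n$.
\end{THM}

Our first lemma is a variant of the key step in Gy\H ori's proof~\cite{Gyori} of the Gy\H ori--Lov\'asz theorem (see also~\cite{HT}), and the idea of maximizing the set $R$ below comes from that proof. We need the additional conclusion (ii), and we assume connectivity only for large sets. Given $W\subseteq V(D)$, a vertex of $W$ is \emph{exposed in $W$} if it has an in-neighbor outside $W$.

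\begin{LEM}\label{lem:exchange}
Let $D$ be a digraph, let $r\ge 0$, and let $U_1,\dots,U_r$ be disjoint subsets of a set $W\subseteq V(D)$, rooted at $s_1,\dots,s_r$ respectively. Suppose that $\rho:=|W|-\sum_i|U_i|\ge1$, and that $|\partial^-C|>r$ for every $C\subseteq W\setminus\{s_1,\dots,s_r\}$ with $|C|\ge\rho$. Then there are disjoint sets $U'_1,\dots,U'_r\subseteq W$ satisfying the following.
\begin{enumerate}[label=\rm(\roman*)]
\item For each $i\in[r]$, the set $U'_i$ is rooted at $s_i$ and $|U'_i|=|U_i|$.
\item For each $i\in[r]$, either $U'_i=U_i$, or $U'_i\setminus\{s_i\}$ contains a vertex which is not exposed in $W$.
\item Some vertex which is exposed in $W$ lies in none of $U'_1,\dots,U'_r$.
\end{enumerate}
\end{LEM}

\begin{proof}
We use induction on $|W|$. Call a tuple of disjoint subsets of $W$ \emph{admissible} if it satisfies (i) and (ii). The tuple $(U_1,\dots,U_r)$ is admissible. Suppose for a contradiction that every admissible tuple covers all exposed vertices.

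The hypothesis for $C=W\setminus\{s_1,\dots,s_r\}$ gives an exposed vertex $w\notin\{s_1,\dots,s_r\}$. For an admissible tuple $(U'_1,\dots,U'_r)$, let $j$ be the index with $w\in U'_j$, and let $R$ be the set of vertices which can be reached from $s_j$ in $D[U'_j\setminus\{w\}]$. Choose the tuple so that $|R|$ is maximum. Note that $w$ has an in-neighbor in $R$ and that $U'_j\setminus R$ is rooted at $w$.

Apply the induction hypothesis to $W\setminus R$, with the sets $U'_i$ for $i\ne j$ and the set $U'_j\setminus R$ rooted at $w$. The value of $\rho$ is unchanged, so the hypothesis is inherited. We obtain sets $U''_1,\dots,U''_r$ and a vertex $v$ outside all of them which is exposed in $W\setminus R$. A vertex which is not exposed in $W\setminus R$ is not exposed in $W$. Hence, replacing $U''_j$ by $R\cup U''_j$ gives an admissible tuple. This tuple does not cover $v$, so $v$ is not exposed in $W$. Therefore $v$ has an in-neighbor in $R$.

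Choose $z\in U''_j$ such that $U''_j\setminus\{z\}$ is empty or rooted at $w$, and replace the $j$th set by $R\cup\{v\}\cup(U''_j\setminus\{z\})$. The new tuple is admissible, since its $j$th set contains $v$. If $z=w$, then it does not cover the exposed vertex $w$. If $z\ne w$, then it contradicts the maximality of $|R|$, because all of $R\cup\{v\}$ can be reached from $s_j$ without using $w$.
\end{proof}

The next lemma enlarges a forest while the sizes of the sets indexed by $F$ stay fixed. We cannot choose which of the other sets grows. However, in a semicomplete digraph we can make sure that only one of them does.

\begin{LEM}\label{lem:grow}
Let $(X,S,Y)$ be a cut of a semicomplete digraph, and let $(X_s)_{s\in S}$ be an $X$-forest which leaves $\rho$ vertices of $X$ uncovered. Let $F\subsetneq S$, and let $m$ be an integer with $0\le m\le\rho$. Suppose that $|\partial^-C|>|F|$ for every $C\subseteq X$ with $|C|>\rho-m$. Then there are an $X$-forest $(X'_s)_{s\in S}$ and a vertex $a\in S\setminus F$ satisfying the following.
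\begin{enumerate}[label=\rm(\roman*)]
\item We have $X_a\subseteq X'_a$ and $|X'_a|=|X_a|+m$, and $X'_s=X_s$ for all $s\in S\setminus(F\cup\{a\})$.
\item For each $s\in F$, we have $|X'_s|=|X_s|$, and either $X'_s=X_s$ or some vertex of $X'_s$ dominates $S\setminus F$.
\end{enumerate}
\end{LEM}

\begin{proof}
We use induction on $m$. If $m=0$, then any $a\in S\setminus F$ works. Let $m\ge1$, and take $(X'_s)_{s\in S}$ and $a$ as given for $m-1$. This forest leaves $\rho-m+1$ vertices of $X$ uncovered. So we may apply Lemma~\ref{lem:exchange} to
\[
W:=F\cup\Big(X\setminus\bigcup_{s\in S\setminus F}X'_s\Big)
\]
and the sets $X'_s\cup\{s\}$ with $s\in F$, and we update these sets accordingly. A vertex which is not exposed in $W$ has no in-neighbor in $S\setminus F$, so it dominates $S\setminus F$. Thus (ii) still holds. Moreover, some uncovered vertex $v\in X$ now has an in-neighbor outside $W$. This in-neighbor is not in $Y$, so it lies in $X'_b\cup\{b\}$ for some $b\in S\setminus F$.

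If $v$ has an in-neighbor in $X'_a\cup\{a\}$, then we add $v$ to $X'_a$ and are done. Otherwise $b\ne a$ and $v$ dominates $X'_a$. In this case we add $v$ to $X'_b$ and move all vertices of $X'_a\setminus X_a$ to $X'_b$. The result is an $X$-forest which satisfies (i) with $b$ in place of $a$.
\end{proof}

By symmetry, the lemma also holds for $Y$-forests. In a strongly $t$-connected digraph, its hypothesis on $\partial^-C$ is automatic whenever $|F|\le t-1$.

The following lemma says that deleting a shortest path costs little connectivity. The argument goes back to Thomassen~\cite{Thomassen} (see also~\cite{KKO}). We state it so as to keep track of the sides of a cut.

\begin{LEM}\label{lem:path}
Let $P$ be a shortest path from one vertex to another in a semicomplete digraph $D$. For every cut $(X,S,Y)$ of $D\setminus V(P)$, there is a cut $(X',S',Y')$ of $D$ with $X\subseteq X'$, $Y\subseteq Y'$ and $|S'|\le|S|+4$.
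\end{LEM}

\begin{proof}
Let $P=(p_1,\dots,p_r)$. If there is no edge from $V(P)$ to $X$, then we add $V(P)$ to $Y$. Otherwise, let $i$ be minimum such that $p_i$ has an out-neighbor $x\in X$. If $p_j$ has an in-neighbor $y\in Y$, then $(p_i,x,y,p_j)$ is a walk, so $j\le i+3$. Also, $p_hp_j$ is not an edge when $j\ge h+2$. Hence we obtain a cut of $D$ by adding $p_j$ to $Y$ for $j<i$, to $S$ for $i\le j\le i+3$, and to $X$ for $j>i+3$.
\end{proof}

We also need a weighted version of the almost dominating sets used in~\cite{KK,KLOP}.

\begin{LEM}\label{lem:dom}
Let $Q$ be a nonempty set of vertices of a semicomplete digraph $D$, let $w\colon Q\to[0,\infty)$ and let $c\in\mathbb N$. Then $D[Q]$ contains a path $R$ with at most $2c+1$ vertices such that the vertices of $Q\setminus V(R)$ not absorbed by $V(R)$ have total weight at most $2^{-c}w(Q)$.
\end{LEM}

\begin{proof}
We work in a spanning tournament of $D[Q]$. Every nonempty $U\subseteq Q$ satisfies $\sum_{v\in U}w(v)\,w(N^+(v)\cap U)\le w(U)^2/2$, so it contains a vertex $v$ with $w(N^+(v)\cap U)\le w(U)/2$. Fix $z\in Q$ and let $U_0:=N^+(z)$. As long as $i\le c$ and $U_{i-1}\ne\emptyset$, choose such a vertex $v_i$ in $U_{i-1}$ and let $U_i:=U_{i-1}\cap N^+(v_i)$. Then $(z,v_1,v_2,\dots)$ is a path. It absorbs all other vertices of $N^+(z)$ except those in the last set $U_i$, which has weight at most $2^{-c}w(N^+(z))$. In the same way we find a path ending at $z$ which deals with $N^-(z)$. Let $R$ be the concatenation of these two paths.
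\end{proof}

Theorem~\ref{thm:main} will follow from the next two lemmas, which are proved in Sections~\ref{sec:cut} and~\ref{sec:nocut}. In both of them, $D$ is a strongly $t$-connected $n$-vertex semicomplete digraph, and $\ell_1,\dots,\ell_t\ge3$ are integers with sum $n$.

\begin{LEM}\label{lem:cut}
Let $K$ be a real number with $t\le K\le n/100$. If $D$ has a cut of order at most $K$ whose sides both have at least $2K$ vertices, then $V(D)$ can be partitioned into strong sets of sizes $\ell_1,\dots,\ell_t$.
\end{LEM}

\begin{LEM}\label{lem:nocut}
Let $n\ge10^{15}t$ and $K:=10^{-7}n$. If $D$ has no cut of order at most $K$ whose sides both have at least $2K$ vertices, then $V(D)$ can be partitioned into strong sets of sizes $\ell_1,\dots,\ell_t$.
\end{LEM}

\subsection{An example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $T_0$ be a strongly $2t$-connected tournament with $n-t\ge4t+1$ vertices, for instance one which contains the $2t$th power of a Hamiltonian cycle. Partition $V(T_0)$ into sets $R$ and $M$ with $|R|=t-1$. Add disjoint sets $A$ and $B$ of $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$ new vertices. Direct all edges from $M$ to $A$, from $A$ to $R\cup B$, from $R$ to $B$, and from $B$ to $M$. Orient the pairs inside $A$ and inside $B$ arbitrarily.

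Let $\{v_1,\dots,v_t\}:=A\cup B$. Every cycle which contains exactly one of these vertices meets $R$. As $|R|<t$, the required cycles do not exist.

Now delete a set $F$ of at most $\lfloor3t/2\rfloor-2$ vertices. Then $T_0\setminus F$ is strongly connected, and none of $M$, $R\cup A$ and $R\cup B$ is contained in $F$. Each vertex of $A\setminus F$ has an in-neighbor in $M\setminus F$, and it can reach $T_0\setminus F$ through any vertex of $(R\cup B)\setminus F$. The symmetric statement holds for $B\setminus F$. So the remaining tournament is strongly connected.
\end{proof}

\section{Proof of Lemma~\ref{lem:cut}}\label{sec:cut}

\noindent{\bf Outline of the proof.}
Consider a cut $(X,S,Y)$ together with an $X$-forest and a $Y$-forest. We call $B_s:=X_s\cup\{s\}\cup Y_s$ the \emph{block} of $s\in S$. If $X_s$ and $Y_s$ are both nonempty, then $B_s$ is strong, and so is any union of such blocks. When $|S|=t$, it is enough to grow each block to the right size with Lemma~\ref{lem:grow}. When $|S|>t$, there are two difficulties.
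\begin{itemize}
\item We can hold only $t-1$ blocks at a fixed size, and we do not know which of the others will grow. We therefore start these other blocks at the same size, so that it does not matter which one grows. Each cycle receives one grown block, and the blocks which never grow are used as padding.
\item It may be impossible to make all sets $Y_s$ nonempty. In {\bf Step 1} we choose the cut so that the affected vertices of $S$ are dominated by almost all of $X$. This will allow us to attach their blocks to other blocks in {\bf Step 5}.
\end{itemize}

\step{Step 1. Choice of the cut.}
Assume that $\ell_1\le\dots\le\ell_t$. Among all cuts whose sides both have at least $2K$ vertices, let $(X^*,S^*,Y^*)$ have minimum order. Then $|S^*|\le K$. By reversing all edges if necessary, we may assume that $|X^*|\ge|Y^*|$. The minimality implies that
\begin{equation}\label{eq:large}
|\partial^-C|\ge|S^*|\quad\text{for every }C\subseteq X^*\text{ with }|C|\ge2K.
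\end{equation}

In the bipartite graph formed by the edges from $Y^*$ to $S^*$, take a maximum matching $M^*$ and a minimum vertex cover $S$. Let
\[
X:=X^*\cup(S^*\setminus S)\quad\text{and}\quad Y:=Y^*\setminus S.
\]
By K\H onig's theorem, $S$ consists of exactly one end of each edge of $M^*$. Hence $(X,S,Y)$ is a cut with
\begin{equation}\label{eq:sizes}
t\le|S|\le K,\qquad K\le|Y|\le n/2,\qquad |X|\ge49K.
\end{equation}
Moreover, $M^*$ matches each $s\in S\cap S^*$ to an in-neighbor in $Y$, and each $s\in S\cap Y^*$ to an out-neighbor $s^*\in S^*\setminus S$.

Let $M$ be a maximum matching among the edges from $Y$ to $S$. By augmenting the part of $M^*$ which covers $S\cap S^*$, we may assume that $M$ covers $S\cap S^*$. We have $|M|\ge t$. Indeed, otherwise these edges have a vertex cover $Q$ with $|Q|<t$, and in $D\setminus Q$ there is no path from the nonempty set $Y\setminus Q$ to $X$.

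Call a vertex of $S$ \emph{full} if it is covered by $M$, and let $H$ be the set of the other vertices of $S$. Put $e:=|S|-t$, so that $|H|\le e$. Since $H\subseteq Y^*$,
\begin{equation}\label{eq:H}
\text{every vertex of $X^*$ dominates $H$.}
\end{equation}

\step{Step 2. Covering $Y$.}
Define $y_1,\dots,y_t$ successively by
\[
y_i:=\min\Big\{\ell_i-3,\ |Y|-|M|-\sum_{j<i}y_j\Big\}.
\]
As $\sum_i(\ell_i-3)=n-3t\ge|Y|$, we have $\sum_iy_i=|Y|-|M|$. If $y_t>0$, let $p:=t-1$. Otherwise, let $p\ge0$ be minimum such that $y_i=0$ and $\ell_i\ge8$ for all $i>p$. Since $\ell_t\ge100$, we have $p\le t-1$ in both cases. For $i\in[p]$, let $x_i:=\ell_i-y_i-2\ge1$.

\begin{CLAIM}\label{cl:x}
We have $\sum_{i\in[p]}x_i\le|X|/2+6K$.
\end{CLAIM}

\begin{proof}
If $y_i=\ell_i-3$ or $\ell_i\le7$, then $x_i\le5$. Suppose that neither holds for some $i\in[p]$. Then $y_j=0$ and $\ell_j\ge8$ for all $j>i$, so $i=p$ and $y_t=0$. It follows that
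\[
2x_p\le(\ell_p-y_p)+(\ell_t-y_t)\le n-|Y|+|M|\le|X|+2K.
\]
Hence the sum is at most $5t+|X|/2+K$.
\end{proof}

Start with the $Y$-forest given by $M$, in which $|Y_s|=1$ for full $s$ and $Y_s=\emptyset$ for $s\in H$. For $i=1,\dots,p$ in turn, apply Lemma~\ref{lem:grow} to the current $Y$-forest with $F=\{s_1,\dots,s_{i-1}\}$ and $m=y_i$, and let $s_i$ be the resulting vertex $a$. If $y_i=0$, then we can choose $s_i$ to be full. If $y_i>0$, then $s_i$ must be full, since a $Y$-forest with more than $|M|$ nonempty sets would give a larger matching than $M$. Finally, if $y_t>0$, apply the lemma once more with $F=\{s_1,\dots,s_{t-1}\}$ and $m=y_t$. Again, the set which grows belongs to a full vertex.

The resulting $Y$-forest covers $Y$, and it will not change again. Let $S':=S\setminus\{s_1,\dots,s_p\}$. We have $|Y_{s_i}|=y_i+1$ for $i\in[p]$, and $Y_s=\emptyset$ for $s\in H$. Every full vertex $s\in S'$ has $|Y_s|=1$, except that one of them has $|Y_s|=y_t+1$.

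\step{Step 3. An initial $X$-forest.}
Put $n_{s_i}:=x_i$ for $i\in[p]$. Put $n_s:=2$ for full $s\in S'$, and $n_s:=3$ for $s\in H$. By Claim~\ref{cl:x} and~\eqref{eq:sizes},
\[
\sum_{s\in S}n_s\le|X|/2+9K\le|X|-3K\le|X^*|-2K.
\]

We first work with the cut $(X^*,S^*,Y^*)$. By~\eqref{eq:large}, Lemma~\ref{lem:grow} can be applied with $F=S^*\setminus\{s\}$ for any $s\in S^*$, provided that at least $2K$ vertices of $X^*$ remain uncovered afterwards. So, starting from empty sets, we can build an $X^*$-forest $(X^*_s)_{s\in S^*}$ with any prescribed sizes whose sum is at most $|X^*|-2K$. We take $|X^*_s|=n_s$ for $s\in S\cap S^*$ and $|X^*_{s^*}|=n_s-1$ for $s\in S\cap Y^*$, and we leave all other sets empty. Define
\[
X_s:=\begin{cases}X^*_s&\text{if }s\in S\cap S^*,\\ X^*_{s^*}\cup\{s^*\}&\text{if }s\in S\cap Y^*.\end{cases}
\]
Then $(X_s)_{s\in S}$ is an $X$-forest with $|X_s|=n_s\ge1$ for all $s\in S$, and
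\begin{equation}\label{eq:deep}
X_s\cap X^*\ne\emptyset\quad\text{for all }s\in S'.
\end{equation}
At this point $|B_{s_i}|=\ell_i$ for each $i\in[p]$. Every other block has $4$ vertices, except that one of them has $4+y_t$.

\step{Step 4. Covering $X$.}
We first decide how many blocks each remaining cycle will receive.

\begin{CLAIM}\label{cl:k}
There are integers $k_{p+1},\dots,k_t$ with sum $|S'|$ such that $1\le k_i\le(\ell_i-y_i)/4$, and $k_i=1$ if and only if $i\le t-e$.
\end{CLAIM}

\begin{proof}
Using $|S|,|M|\ge p$, Claim~\ref{cl:x} and~\eqref{eq:sizes}, we have
\[
\sum_{i>p}(\ell_i-y_i)=|X|+|S|+|M|-2p-\sum_{i\in[p]}x_i\ge|X|/2-6K\ge18K.
\]
Each term of the sum on the left is at least $8$. Indeed, this holds by the definition of $p$ if $y_t=0$, and otherwise there is only one term. So the numbers $\lfloor(\ell_i-y_i)/4\rfloor$ with $i>p$ are all at least $2$, and their sum is at least $2K\ge|S'|$. Recall that $|S'|=t-p+e$. If $e\le t-p$, then we take $k_i=1$ for $p<i\le t-e$ and $k_i=2$ for $i>t-e$. If $e>t-p$, then we can take all $k_i\ge2$.
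\end{proof}

For $i>p$, let $z_i:=\ell_i-y_i-4k_i\ge0$. By the block sizes found in Step~3, exactly $\sum_{i>p}z_i$ vertices of $X$ are uncovered. We cover them in rounds $i=p+1,\dots,t$. In round $i$, we apply Lemma~\ref{lem:grow} to the current $X$-forest with $m=z_i$ and
\[
F=\begin{cases}\{s_1,\dots,s_{i-1}\}\cup H&\text{if }i\le t-e,\\ \{s_1,\dots,s_{i-1}\}&\text{if }i>t-e,\end{cases}
\]
and we let $s_i$ be the resulting vertex $a$. This is possible because $|H|\le e$, so that $|F|\le t-1$ in both cases. Note that $s_i$ is full whenever $k_i=1$. After the last round, the blocks form a partition of $V(D)$.

\step{Step 5. Finishing the proof of Lemma~\ref{lem:cut}.}
Let $S_i:=\{s_i\}$ for $i\in[p]$. Partition $S'$ into sets $S_{p+1},\dots,S_t$ such that each $S_i$ has size $k_i$, contains $s_i$, and contains a full vertex. This can be done since $S'$ has at least $t-p$ full vertices, and $k_i\ge2$ whenever $s_i\in H$.

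Let $V_i:=\bigcup_{s\in S_i}B_s$. Then $|V_i|=\ell_i$ for $i\in[p]$. For $i>p$, we have $|V_i|=4k_i+y_i+z_i=\ell_i$, where we use that $S_t=S'$ if $y_t>0$. It remains to show that each $V_i$ is strong.

Let $V'_i$ be the union of the blocks of the full vertices of $S_i$. Within $V'_i$, every vertex can reach $X$ and can be reached from $Y$. As every vertex of $X$ dominates $Y$, the set $V'_i$ is strong. Now let $h\in S_i\cap H$. Within $B_h$, every vertex can be reached from $h$ and can reach $X_h$, and every vertex of $X_h$ dominates $V'_i\cap Y\ne\emptyset$. So it suffices to find an in-neighbor of $h$ in $V'_i$.

Suppose first that $S_i$ contains a full vertex $s\ne s_i$. Then $X_s$ did not change in Step~4, so it contains an in-neighbor of $h$ by~\eqref{eq:H} and~\eqref{eq:deep}.

Otherwise $s_i$ is full, $h\notin\{s_1,\dots,s_t\}$ and $k_i\ge2$, so $i>t-e$. The set $X_{s_i}$ did not change before round $i$, and it lost no vertex in round $i$. Thus, by~\eqref{eq:H} and~\eqref{eq:deep}, it contains an in-neighbor of $h$ at the end of round $i$. In every later round we have $s_i\in F$ and $h\notin F$, so this property is preserved by Lemma~\ref{lem:grow}(ii). Hence $V_i$ is strong. \qed

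\section{Proof of Lemma~\ref{lem:nocut}}\label{sec:nocut}

\noindent{\bf Outline of the proof.}
We find disjoint small strong sets $Z_1,\dots,Z_t$, each of which absorbs almost all vertices. As in~\cite{KK}, the remaining vertices are then distributed by a matching argument. The main issue is to handle the vertices which are absorbed by few of these sets. They may lie behind cuts of order only $t$, so we deal with them first, using a small proportion of the cycles. We choose the first $g$ sets with multiplicative weights, which favor the vertices that have been absorbed least so far. The set $Z_{g+1}$ then absorbs all vertices which are still poorly served.

\step{Step 1. Choice of parameters.}
Let $\eps:=10^{-7}$ and $\lambda:=n/t\ge10^{15}$, so that $K=\eps n=\eps\lambda t$. In this section, assume that $\ell_1\ge\dots\ge\ell_t$. Let $g\ge0$ be maximum such that $\ell_1+\dots+\ell_g\le n/250$. Then $g\le t/250$ and $\ell_{g+1}\ge\lambda/2$. For $i\in[g]$, let $u_i:=\lceil\ell_i/\lambda\rceil\le3\ell_i/\lambda$, and let $U:=\sum_{i\in[g]}u_i\le t/250+g\le t/125$. Define
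\[
c_i:=\begin{cases}u_i+24&\text{if }i\le g,\\ \lceil\log\ell_{g+1}\rceil+24&\text{if }i=g+1,\\ 24&\text{if }i>g+1.\end{cases}
\]
Then
\begin{equation}\label{eq:cost}
\sum_{i\in[g]}(2c_i+5)\le55U\le\frac t2\qquad\text{and}\qquad\sum_{i\in[t]}(2c_i+5)\le54t+2\log n+2\le\frac K2.
\end{equation}

\step{Step 2. Construction of almost dominating strong sets.}
Let $D_1:=D$. For $i=1,\dots,t$ in turn, we will choose a strong set $Z_i\subseteq V(D_i)$ and put $D_{i+1}:=D_i\setminus Z_i$. The set $Z_i$ will consist of a shortest path of $D_i$ with at most $9\eps\lambda$ vertices, together with at most $2c_i+1$ further vertices. By~\eqref{eq:cost}, this gives
\begin{equation}\label{eq:total}
\sum_i|Z_i|\le10K.
\end{equation}

Suppose that $Z_1,\dots,Z_{i-1}$ have been chosen. For $j<i$, consider a cut of $D_{j+1}$. By adding the further vertices of $Z_j$ to its separator and applying Lemma~\ref{lem:path}, we obtain a cut of $D_j$ whose sides are no smaller and whose order is larger by at most $2c_j+5$. Together with~\eqref{eq:cost} and the assumptions on $D$, this yields the following.
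\begin{enumerate}[label=\rm(D\arabic*)]
\item\label{D1} If $i\le g+1$, then every cut of $D_i$ has order at least $t/2$.
\item\label{D2} Every cut of $D_i$ whose sides both have at least $2K$ vertices has order at least $K/2$.
\end{enumerate}
If $i\le g+1$, let $Q_i:=V(D_i)$. Otherwise, let $Q_i$ be the set of vertices whose in-degree and out-degree in $D_i$ are both at least $2K$. A semicomplete digraph has fewer than $4K+1$ vertices of out-degree less than $2K$, and the same holds for in-degrees. Hence $|V(D_i)\setminus Q_i|\le9K$, and $Q_i\ne\emptyset$ by~\eqref{eq:total}.

\begin{CLAIM}\label{cl:dist}
For all $x,y\in Q_i$, there is a path from $x$ to $y$ in $D_i$ with at most $9\eps\lambda$ vertices.
\end{CLAIM}

\begin{proof}
Suppose that $y$ cannot be reached from $x$. Then $D_i$ has a cut of order $0$ with $x$ and its out-neighbors on one side, and $y$ and its in-neighbors on the other. This contradicts~\ref{D1} if $i\le g+1$, and~\ref{D2} otherwise.

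Let $L_j$ be the set of vertices at distance $j$ from $x$, and let $y\in L_r$. For $0<j<r$, the set $L_j$ is the separator of a cut which has $L_0\cup\dots\cup L_{j-1}$ as one side. Call $j$ \emph{central} if both sides of this cut have at least $2K$ vertices. By~\ref{D2}, at most $2n/K=2/\eps$ indices are central. If $i>g+1$, then every $j$ with $2\le j\le r-2$ is central, by the definition of $Q_i$. If $i\le g+1$, then by~\ref{D1} the two sides have at least $(j-1)t/2$ and $(r-1-j)t/2$ vertices, so at most $8K/t+2$ indices are not central. In both cases, $r+1\le2/\eps+8\eps\lambda+4\le9\eps\lambda$.
\end{proof}

Let $w_i\colon Q_i\to[0,\infty)$ be a function of total weight at most $1$, to be specified in Step~3. Apply Lemma~\ref{lem:dom} to $Q_i$ with the weights $w_i(v)+1/n$ and with $c=c_i$, to obtain a path $R_i$. Let $P_i$ be a shortest path in $D_i$ from the last vertex of $R_i$ to its first vertex, and put $Z_i:=V(R_i)\cup V(P_i)$. This set is strong, and it has the required form by Claim~\ref{cl:dist}. Let $N_i$ be the set of vertices of $Q_i\setminus Z_i$ which $Z_i$ does not absorb. Since the total weight is at most $2$, we have
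\begin{equation}\label{eq:miss}
|N_i|\le2^{-23}n\le2K\qquad\text{and}\qquad w_i(N_i)\le2^{1-c_i}.
\end{equation}

\step{Step 3. Choice of the weights.}
For $i\le g+1$ and $v\in V(D_i)$, let $a_i(v)$ be the sum of $u_j$ over all $j<i$ such that $Z_j$ absorbs $v$. Let
\[
\Phi_i:=\sum_{v\in V(D_i)}2^{-a_i(v)}.
\]
For $i\in[g]$, we take $w_i(v):=2^{-a_i(v)}/\Phi_i$. Then~\eqref{eq:miss} gives
\[
\Phi_{i+1}\le(2^{-u_i}+2^{1-c_i})\Phi_i=2^{-u_i}(1+2^{-23})\Phi_i\le2^{-0.9u_i}\Phi_i.
\]
As $\Phi_1=n$, it follows that $\Phi_{g+1}\le2^{-0.9U}n$.

We now define a set $E$ of exceptional vertices. If $\ell_{g+1}\ge10^{-5}n$, let $E:=V(D_{g+1})$. Otherwise, let
\[
E:=\{v\in V(D_{g+1}):a_{g+1}(v)\le U/2\}.
\]
In the second case, $\ell_{g+1}\ge\lambda/2$ implies that $t>5\cdot10^4$. The maximality of $g$ gives $\ell_1+\dots+\ell_g\ge n/300$, and hence $U\ge t/300$. Therefore
\[
|E|\le2^{U/2}\Phi_{g+1}\le2^{-t/750}n\le\frac n{4t}\le\frac{\ell_{g+1}}2.
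\]
So in both cases we have
\begin{equation}\label{eq:E}
|E|\le10^5\ell_{g+1}\qquad\text{and}\qquad\min\{|E|,21K\}\le\ell_{g+1}/2.
\end{equation}
Let $w_{g+1}$ be $1/(10^5\ell_{g+1})$ on $E$ and $0$ elsewhere. By~\eqref{eq:miss}, we have $w_{g+1}(N_{g+1})\le2^{-23}/\ell_{g+1}$, which is less than the weight of a single vertex of $E$. Thus $Z_{g+1}$ absorbs every vertex of $E\setminus Z_{g+1}$. For $i>g+1$, we take $w_i:=0$.

\step{Step 4. Finishing the proof of Lemma~\ref{lem:nocut}.}
For $i\le g+1$, we have $\ell_i\ge\lambda/2$, and so $|Z_i|\le9\eps\lambda+2c_i+1\le\ell_i/2$. For each $i$ with $|Z_i|>\ell_i$, use Theorem~\ref{thm:moon} to choose a strong set $Z'_i\subseteq Z_i$ of size $\ell_i$. For all other $i$, let $Z'_i:=Z_i$. Put
\[
d_i:=\ell_i-|Z'_i|\qquad\text{and}\qquad A:=V(D)\setminus\bigcup_{i\in[t]}Z'_i.
\]
Then $|A|=\sum_id_i$ and $A\subseteq V(D_{g+1})\setminus Z_{g+1}$. Suppose that $d_i>0$. Then $Z'_i=Z_i$, and every vertex of $A$ not absorbed by $Z_i$ lies in $\bigcup_jZ_j$, in $V(D_i)\setminus Q_i$ or in $N_i$. By~\eqref{eq:total} and~\eqref{eq:miss}, there are at most $10K+9K+2K=21K$ such vertices.

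Form a bipartite graph between $A$ and a set consisting of $d_i$ copies of each $i\in[t]$, in which $v\in A$ is joined to the copies of $i$ if $Z'_i$ absorbs $v$. We check Hall's condition for a nonempty set $A'\subseteq A$.
\begin{itemize}
\item If $|A'|>21K$, then all $|A|$ copies have a neighbor in $A'$.
\item If $|A'|\le21K$ and $A'\subseteq E$, then $A'$ is joined to all copies of $g+1$. By~\eqref{eq:E}, there are $d_{g+1}\ge\ell_{g+1}/2\ge|A'|$ of them.
\item If $|A'|\le21K$ and there is a vertex $v\in A'\setminus E$, then $E\ne V(D_{g+1})$, so $U\ge t/300$ and $a_{g+1}(v)>U/2$. For $j\in[g]$, we have $d_j\ge\ell_j/2\ge u_j\lambda/6$. Hence $v$ has at least $U\lambda/12\ge n/3600>21K$ neighbors.
\end{itemize}
So the graph has a perfect matching. Adding to each $Z'_i$ the $d_i$ vertices matched to the copies of $i$, we obtain a partition of $V(D)$ into strong sets of sizes $\ell_1,\dots,\ell_t$. \qed

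\section{Derivation of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be the given digraph, and let $K:=10^{-7}n$. Then $t\le K\le n/100$, so one of Lemmas~\ref{lem:cut} and~\ref{lem:nocut} applies to $D$. In either case, $V(D)$ has a partition into strong sets $V_1,\dots,V_t$ with $|V_i|=\ell_i\ge3$. By Theorem~\ref{thm:moon}, each $D[V_i]$ has a Hamiltonian cycle $C_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:song}]
Only finitely many tournaments have fewer than $10^{15}t$ vertices, so Theorem~\ref{thm:main} gives $f(t)\le t$. For the lower bound, take a transitive tournament with at least $2t$ vertices, with all edges directed forwards. Add $t-1$ vertices, each of which dominates the first $t$ vertices of the transitive tournament and is dominated by the rest of them, and orient the pairs of new vertices arbitrarily. After the deletion of at most $t-2$ vertices, the first and last remaining old vertices are still joined by a path of length two from the last to the first. It follows that the tournament is strongly $(t-1)$-connected. Every cycle uses a new vertex, so there are no $t$ disjoint cycles.
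\end{proof}

\end{document}
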